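# The second eigenvalue of the random $d$-process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random $d$-process adds uniformly random edges to the empty graph on $n$ vertices for as long as this is possible without creating a degree above $d$. We determine the limit of the second adjacency eigenvalue of its final graph for every fixed $d\ge3$. The conclusion of Alon's second eigenvalue conjecture, proved by Friedman for uniform random regular graphs, holds for the $d$-process if and only if $d\le30$. For $d\ge31$ there is exactly one nontrivial outlier. In that range Harangi and Márton recently proved that the two models are asymptotically singular. We strengthen this by showing that they are at linear edit distance from each other, with exponentially small probability of failure. The outlier is expressed through the branching operator of the local limit, and the threshold is located with the test function method of Ráth and Szőke.

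**Keywords:** random $d$-process; second eigenvalue; branching operator; test functions; entropy

**AMS MSC 2020:** 05C80; 05C50; 60B20; 34B24

## 1 Introduction

**Two random regular graphs.** A random $d$-regular graph can be sampled uniformly, or it can be grown greedily, one random edge at a time. The second construction is the $d$-process of Ruciński and Wormald [RW92]. Both graphs converge locally to the $d$-regular tree, so only global features can tell them apart.

**The second eigenvalue.** A basic global feature is the spectral gap. Alon [A86] conjectured, and Friedman [F08] proved, that all nontrivial eigenvalues of the uniform model have absolute value at most $2\sqrt{d-1}+o(1)$. Such graphs are called *almost Ramanujan*. The final graph of the $d$-process is known to be connected with high probability for $d\ge3$ [RW02]. To our knowledge, the limit of its second eigenvalue was not known for any $d\ge3$.

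**Wormald's conjecture.** Wormald [W99, Conjecture 6.3] conjectured that the two models are contiguous, which would make the $d$-process almost Ramanujan for every $d$. Harangi and Márton [HM] refuted the conjecture for $d\ge31$ by finding an excess of cycles. A cycle count of this kind does not decide whether the graph is almost Ramanujan, or whether the two models differ in a positive fraction of their edges. We settle the first question for all $d\ge3$ and the second for $d\ge31$.

**Branching operator and test functions.** Ráth, Szőke and Warnke [RSW] described the local limit of the process by a multi-type branching process. The giant component appears when the principal eigenvalue of the branching operator crosses $1$. Ráth and Szőke [RS] located this crossing in the almost $2$-regular case by passing to a second-order ODE and constructing explicit sub- and supersolutions. We carry their idea from the principal eigenvalue to the next one: the spectrum of the final graph has a phase transition when the *second* eigenvalue of the same operator crosses $\sqrt{d-1}$.

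**Structure of the rest of Section 1.** Sections 1.1 and 1.2 define the process and the operator. Section 1.3 states the results, Section 1.4 discusses related work, and Section 1.5 outlines the proof.

### 1.1 The random $d$-process

Throughout, $d\ge3$ is fixed, $q:=d-1$ and $N:=\lfloor dn/2\rfloor$.

**Definition 1.1** (The $d$-process). Start from the empty graph on $[n]$. A vertex is *unsaturated* if its degree is less than $d$, and a pair of distinct, non-adjacent, unsaturated vertices is *available*. Add a uniformly chosen available pair until none is left. We write $G_n$ for the final graph, $A$ for its adjacency matrix, and $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of $A$.

The *deficit* after $j$ steps is $r=N-j$. At deficit $r$, the number $U$ of unsaturated vertices and the number $\mathcal A$ of available pairs satisfy
$$2r/d\le U\le 2r+1,\qquad 2\mathcal A\ge U(U-d).\tag{1.1}$$
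So the process always reaches deficit $d^2$, and $G_n$ has at most $d$ unsaturated vertices.

An event holds *whp* if its probability tends to $1$. It holds *w.o.p.* (with overwhelming probability) if its probability is at least $1-e^{-cn}$ for large $n$, where $c>0$ may depend on all fixed parameters. We write "$\xi_n\to\xi$ w.o.p." if $|\xi_n-\xi|\le\varepsilon$ holds w.o.p. for each $\varepsilon>0$.

### 1.2 The branching operator

Let $Q_k(x):=e^{-x}\sum_{i<k}x^i/i!$. Put $Q:=Q_d$ and $g(x):=-Q'(x)=x^{d-1}e^{-x}/(d-1)!$. In random order, the first $d$ points of a rate one Poisson process have the law of
$$(X_1,\dots,X_d)=(ZW_1,\dots,ZW_d),\tag{1.2}$$
where $Z\sim\mathrm{Gamma}(d+1)$, the $W_i$ are uniform on $[0,1]$, and all are independent. After a time change, these are the arrival times of the edges at a typical vertex [RSW, HM]. Each $X_i$ has law $\pi(dx)=Q(x)\,dx/d$.

**Definition 1.2** (Branching operator). For $\varphi\in L^2(\pi)$ let
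$$(B\varphi)(x):=q\,\mathbb E[\varphi(X_2)\mid X_1=x]=\frac1{Q(x)}\int_0^\infty Q_{d-1}(x\vee y)\,\varphi(y)\,dy .$$

We check in Section 2.2 that $B$ has an orthonormal eigenbasis $\varphi_1\equiv1,\varphi_2,\dots$ with eigenvalues $q=\mu_1>\mu_2\ge\mu_3\ge\dots\ge0$.

The nonzero eigenvalues are those of the operator $T_{\underline p,\infty}$ of [RS] when all degree constraints equal $d$. Indeed, view $L\varphi(x)=\int_0^x\varphi$ as a map from $L^2(Q\,dx)$ to $L^2(-Q_{d-1}'\,dx)$. Then $B=L^*L$, and their operator becomes $LL^*$ after the time change.

### 1.3 Main results

Put $\Lambda(\mu):=\mu+q/\mu$ if $\mu>\sqrt q$, and $\Lambda(\mu):=2\sqrt q$ otherwise.

**Theorem 1.3** (Extreme eigenvalues). *For every $d\ge3$ we have, in probability as $n\to\infty$,*
$$\lambda_1\to d,\qquad\lambda_2\to\Lambda(\mu_2),\qquad\lambda_3\to2\sqrt{d-1},\qquad\lambda_n\to-2\sqrt{d-1}.$$

**Theorem 1.4** (The threshold). *We have $\mu_2<\sqrt{d-1}$ for $3\le d\le30$, and $\mu_2>\sqrt{d-1}$ for $d\ge31$. Moreover, for all $d\ge3$,*
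$$\mu_2\le\frac{9(d-1)}{10+4\sqrt{3d+1}}\qquad\text{and}\qquad\mu_3<\sqrt{d-1}.\tag{1.3}$$

Thus **the $d$-process is almost Ramanujan if and only if $d\le30$.** By (1.3) we have $\mu_2\le\frac{3\sqrt3}4\sqrt q$. Hence for every $d\ge3$, whp all nontrivial eigenvalues are smaller than $2.07\sqrt{d-1}$ in absolute value.

**Theorem 1.5** (Macroscopic separation). *Let $d\ge31$ and let $dn$ be even. There are $c>0$ and isomorphism-invariant sets $\mathcal E_n$ of graphs on $[n]$ such that, for large $n$, each of the following has probability at least $1-e^{-cn}$:*

1. *$G_n\in\mathcal E_n$;*
2. *the uniform random $d$-regular graph differs from every member of $\mathcal E_n$ in at least $cn$ edges.*

In particular, the total variation distance, which tends to $1$ by [HM], is at least $1-2e^{-cn}$.

**Remark 1.6** (What is not decided here). The correlation criterion of [HM, Proposition 1.2] is equivalent to $\mu_2>\sqrt q$. The case $d\ge31$ of Theorem 1.4 is therefore due to Harangi and Márton, and the case $d\le30$ shows that no choice of function in their criterion improves on $31$. We do not decide whether contiguity holds for $d\le30$.

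### 1.4 Further related literature

**The process.** Our clock model is a simplified form of the balls-in-bins model of [RW23]. Switchings on trajectories were introduced by Molloy, Surya and Warnke [MSW], who proved an analogue of Theorem 1.5 for degree sequences that are far from regular.

**Extreme eigenvalues.** Other proofs of Friedman's theorem include [B20, CGTV]. The threshold $\mu_2^2=\mu_1$ is the Kesten–Stigum threshold, familiar from sparse block models [BLM]. Strong convergence of a regular block model with finitely many colours is the subject of [DRBM]. The $d$-process has a continuum of types and is only approximated by block models up to $\varepsilon n$ edges, whereas a bounded number of edges can create an outlier. We use none of these results.

**Entropy and sparsity.** Backhausz and Szegedy [BS] studied eigenvectors by combining entropy inequalities with Gaussian noise. Austin [Au] used annealed entropy to bound norms in random unitary models. Section 2.3.3 is in this spirit, and the matrix that appears there is the Bethe Hessian of [SKZ]. For spectral radius bounds on sparse subgraphs, see [H06, GMMS].

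### 1.5 Structure of the rest of this paper

Section 2.1 states three propositions and derives Theorems 1.3 and 1.5 from them and from Theorem 1.4. Section 2.2, which is independent of the rest, proves Theorem 1.4. Section 2.3 proves the two propositions about bounded vectors. Section 2.4 proves the third, which says that outlying eigenvectors are close to bounded vectors.

## 2 Asymptotic behavior of the extreme eigenvalues

On $\mathbb R^n$ we use the normalized inner product $\langle f,f'\rangle=\frac1n\sum_vf_vf'_v$ and its norm $\|f\|$. The subscript $\pi$ refers to $L^2(\pi)$. In a multigraph, a loop adds $2$ to the diagonal of the adjacency matrix.

### 2.1 From the branching operator to the adjacency matrix

**Definition 2.1** (Clock model). Give each vertex an independent rate one Poisson process and keep its first $d$ points. Regard each kept point as a half-edge, *labelled* by its position. Sort the half-edges by label and pair the first with the second, the third with the fourth, and so on. Call the resulting multigraph $\Gamma_n$. In the clock model *started from a graph*, the vertex $v$ keeps only its first $d-\deg(v)$ points.

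**Lemma 2.2** (Comparison). *Let $d^2\le r\le R$ and condition on the $d$-process up to deficit $R$. The law of its next $R-r$ edges, randomly oriented, is at most $(R/r)^{d^2}$ times the law of the first $R-r$ pairs of the clock model started from the current graph.*

*Proof.* At deficit $s>r$ we have $U\ge2s/d\ge2d$. A given available ordered pair has probability at most $1/(U(U-d))$ in the $d$-process. In the clock model each half-edge comes from a uniformly chosen vertex with kept points left, so the same pair has probability at least $U^{-2}$. The ratio is at most $e^{2d/U}\le e^{d^2/s}$. Multiply over $r<s\le R$. ∎

Take $R=N$ and $r=d^2$, reweight the clocks by the likelihood ratio, and then let the $d$-process finish. This puts $G_n$ and $\Gamma_n$ on one probability space, where they share $N-d^2$ edges. The likelihood ratio is at most $n^{d^2}$. Hence *an event concerning the clocks, or objects sampled given the clocks, that holds w.o.p. before the reweighting still does so afterwards.* We use this coupling from now on, and compute with the clocks under their original law.

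**Notation 2.3** (Step functions). Let $\mathcal I_m$ be the partition of $\mathbb R_+$ into $[m,\infty)$ and the dyadic intervals of length $2^{-m}$ in $[0,m)$. Let $\mathcal S_m$ be the space of functions that are constant on its parts. The *step functions* $\bigcup_m\mathcal S_m$ are dense in $L^2(\pi)$. For a step function $\varphi$, let $\hat\varphi_v$ be the sum of $\varphi$ over the $d$ labels of $v$. For $f\in\mathbb R^n$ put
$$[f]_m:=\max\{\langle f,\hat\varphi\rangle:\varphi\in\mathcal S_m,\ \|\varphi\|_\pi=1\}.$$

Let $\sigma_{\rm KM}$ be the Kesten–McKay law, the spectral measure of the $d$-regular tree. Its support is $[-2\sqrt q,2\sqrt q]$. Define polynomials $\Theta_k$ by
$$\sum_{k\ge0}\Theta_k(\lambda)u^k=\frac{1-u^2}{1-u\lambda+qu^2}.$$
Applied to the adjacency operator of the tree, $\Theta_k$ gives the indicator of distance $k$.

**Claim 2.4** (The measures $\sigma_\mu$). *For $\mu\in[0,q]$ there is a probability measure $\sigma_\mu$ with $\int\Theta_k\,d\sigma_\mu=(1+\mu)\mu^{k-1}$ for all $k\ge1$. It is supported in $[-2\sqrt q,2\sqrt q]\cup\{\Lambda(\mu)\}$, and it has an atom at $\Lambda(\mu)$ if $\mu>\sqrt q$.*

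*Proof.* Let $\sigma_\mu$ be the spectral measure at the first coordinate of the Jacobi matrix with diagonal $(1+\mu,0,0,\dots)$ and off-diagonal $(\sqrt{q-\mu},\sqrt q,\sqrt q,\dots)$. The map $z=1/u+qu$ sends $\{0<|u|<1/\sqrt q\}$ conformally onto $\mathbb C\setminus[-2\sqrt q,2\sqrt q]$. The Schur complement formula gives
$$\int\frac{d\sigma_\mu(\lambda)}{z-\lambda}=\frac1{z-1-\mu-(q-\mu)u}=\frac u{(1-u)(1-\mu u)}.$$
The only possible pole in this domain is $u=1/\mu$, and it lies there exactly when $\mu>\sqrt q$. Multiplying by $(1-u^2)/u$ gives $\sum_ku^k\int\Theta_k\,d\sigma_\mu=(1+u)/(1-\mu u)$. ∎

The following three propositions are the key to Theorem 1.3.

**Proposition 2.5** (Spectral measures). *For a step function $\varphi$, put*
$$m_\varphi:=d\sum_j(1+\mu_j)\langle\varphi,\varphi_j\rangle_\pi^2\,\sigma_{\mu_j}.$$
*For every continuous $F$ on $[-d,d]$ we have, w.o.p.,*
$$\langle\hat\varphi,F(A)\hat\varphi\rangle\to\int F\,dm_\varphi,\qquad\tfrac1n\operatorname{tr}F(A)\to\int F\,d\sigma_{\rm KM}.$$

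**Proposition 2.6** (Bounded vectors). *For all $b,\varepsilon>0$ there is $m$ such that the following hold w.o.p. Every $f\in\mathbb R^n$ satisfies $[f]_m\le2d\|f\|$, and*
$$|\langle f,Af\rangle|\le2\sqrt q\,\|f\|^2+[f]_m^2+\varepsilon\qquad\text{whenever }\|f\|_\infty\le b.$$

**Proposition 2.7** (Delocalization). *For all $\tau,\varepsilon>0$ there is $b$ such that whp every unit eigenvector of $A$ whose eigenvalue satisfies $|\lambda|\ge2\sqrt q+\tau$ is within distance $\varepsilon$ of $[-b,b]^n$.*

We postpone their proofs and first derive the main results.

*Proof of Theorem 1.3.* Let $\mathcal J=\{j:\mu_j>\sqrt q\}$. By Theorem 1.4, $\mathcal J\subseteq\{1,2\}$ and $\Lambda(\mu_2)<\Lambda(\mu_1)=d$. Take $\tau>0$ so small that the intervals $C_j=[\Lambda(\mu_j)-\tau,\Lambda(\mu_j)+\tau]$, $j\in\mathcal J$, are disjoint and lie above $2\sqrt q+\tau$.

Call a unit vector $f$ *outlying* if it is a combination of at most two orthonormal eigenvectors whose eigenvalues have the same sign and absolute value at least $2\sqrt q+\tau$. By Proposition 2.7, whp every such $f$ is within $2\varepsilon$ of $[-2b,2b]^n$. Proposition 2.6, applied with $2b$, then gives
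$$2\sqrt q+\tau\le|\langle f,Af\rangle|\le2\sqrt q+[f]_m^2+C\varepsilon,$$
where $C$ depends only on $d$. Choosing $\varepsilon$ small, we obtain an $m$ such that whp
$$[f]_m^2\ge\tau/2\quad\text{for every outlying }f.\tag{2.1}$$

If a closed set has $m_\varphi$-measure zero, then by Proposition 2.5 the corresponding spectral projection of $\hat\varphi$ tends to $0$ in probability. By linearity, this is uniform over the unit sphere of a finite-dimensional space of such $\varphi$. We use this twice.

First take the set $\{|\lambda|\ge2\sqrt q+\tau\}$ with the interiors of the $C_j$ removed. It is null for every $m_\varphi$. A unit eigenvector with eigenvalue in this set would have $[f]_m=o(1)$, contradicting (2.1). So whp the set contains no eigenvalue.

Next take $C_j$. It is null for $m_\varphi$ whenever $\varphi\in\mathcal S_m\cap\varphi_j^\perp$. The orthogonal complement of this subspace in $\mathcal S_m$ is spanned by a single function $\psi$, possibly zero. If $C_j$ contained two eigenvalues, counted with multiplicity, some unit combination $f$ of their eigenvectors would be orthogonal to $\hat\psi$. Again $[f]_m=o(1)$, a contradiction.

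On the other hand, Proposition 2.5 for a step function with $\langle\varphi,\varphi_j\rangle_\pi\ne0$ shows that whp $C_j$ contains an eigenvalue. So it contains exactly one. Finally, the trace statement of Proposition 2.5 gives linearly many eigenvalues within $\tau$ of each of $\pm2\sqrt q$. Since $\tau$ can be arbitrarily small, the theorem follows. ∎

For Theorem 1.5 we need the estimate behind Proposition 2.6. Give every vertex $d$ half-edges, and partition all half-edges into *colour classes* $\Omega_1,\dots,\Omega_K$. The *coloured configuration model* is the union of independent uniform perfect matchings of the classes, with one half-edge left over in each class of odd size. Put $p_c=|\Omega_c|/n$, and let $\bar f_c$ be the average of $f$ over the half-edges in $\Omega_c$.

**Lemma 2.8** (Entropy bound). *Fix $K$ and $p,\varepsilon>0$. Let $A'$ be the adjacency matrix of a coloured configuration model with all $p_c\ge p$. Then w.o.p., uniformly in the partition, every $f\in[-1,1]^n$ satisfies*
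$$\Big|\langle f,A'f\rangle-\sum_cp_c\bar f_c^{\,2}\Big|\le2\sqrt q\,\|f\|^2+\varepsilon .$$

We prove Lemma 2.8 in Section 2.3.3.

*Proof of Theorem 1.5.* Choose a step function $\varphi\perp1$ with $\langle\varphi,\varphi_2\rangle_\pi\ne0$. Then $m_\varphi$ has an atom at $\Lambda(\mu_2)>2\sqrt q$, and the rest of it lies in $[-2\sqrt q,2\sqrt q]$. So we can fix $k$ with $\int\lambda^{2k}(\lambda-2\sqrt q)\,dm_\varphi>0$.

Put $f=A^k\hat\varphi/(d^{k+1}\|\varphi\|_\infty)\in[-1,1]^n$. We have $\langle A^k\hat\varphi,1\rangle=d^k\langle\hat\varphi,1\rangle+O(1/n)$, which tends to $0$ w.o.p. By Proposition 2.5 there is therefore $\varepsilon>0$ such that w.o.p.
$$\langle f,Af\rangle-d\langle f,1\rangle^2-2\sqrt q\,\|f\|^2\ge2\varepsilon.\tag{2.2}$$
Let $\mathcal E_n$ be the set of graphs for which some $f\in[-1,1]^n$ satisfies (2.2).

By Lemma 2.8 with $K=1$, in the configuration model w.o.p. the left side of (2.2) is at most $\varepsilon$ for all $f\in[-1,1]^n$. The same holds for the uniform model, because the configuration model is simple with probability bounded away from $0$. Changing one edge changes the left side by at most $2/n$, so at least $\varepsilon n/2$ changes are needed to reach $\mathcal E_n$. ∎

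### 2.2 Test functions for the branching operator

In this section we prove Theorem 1.4. For $\varphi\in L^2(\pi)$ put $h(x)=\frac1x\int_0^x\varphi$. By (1.2), $B$ is self-adjoint, $\|B\|=q$, and
$$\langle\varphi,B\varphi\rangle_\pi=q\,\mathbb E\,h(Z)^2\ge0 .$$
The squared Hilbert–Schmidt norm of $B$ is
$$2\int_0^\infty\frac{Q_{d-1}(x)^2}{Q(x)}\int_0^x\frac{dy}{Q(y)}\,dx .$$
It is finite because the outer integrand is $O(x^{-2})$ at infinity. This gives the eigenbasis of Section 1.2, and $\mu_2<q$ will follow from (1.3).

The next lemma is our supersolution criterion, written in Riccati form. Put $\rho(x):=xg(x)/Q(x)$. Then $0\le\rho\le x$ and $x\rho'=\rho(\rho-x+d)$.

**Lemma 2.9** (Supersolutions). *Let $\gamma>0$. Suppose that $y$ is continuous and piecewise $C^1$ on $(0,\infty)$, that $y=O(1+x)$ near $0$ and $\infty$, and that*
$$xy'+(x-d-1)y-y^2-\gamma\rho\ge0.\tag{2.3}$$
*Then $\mu_2\le q/(1+\gamma)$. If $y$ is allowed one simple pole $x_0>0$, then $\mu_3\le q/(1+\gamma)$.*

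*Proof.* Let $\varphi\perp1$ be bounded and continuous. Then $\mathbb E\,h(Z)=0$, and $Z$ has density $xg/d$. Put
$$u(x)=\int_x^\infty sg(s)h(s)\,ds,\qquad E=\int xgh^2=\int\frac{u'^2}{xg},\qquad D=\int Qx^2h'^2 .$$
We have $u=O(x^{d+1})$ at $0$ and $u=O(x^de^{-x})$ at infinity, so all boundary terms below vanish.

Since $\varphi=h+xh'$, we have $\varphi^2=(xh^2)'+x^2h'^2$. Hence $d\|\varphi\|_\pi^2=E+D$.

Expand $0\le\int(u'+yu/x)^2/(xg)$ and integrate the cross term by parts. Using (2.3), we get
$$E\ge\int\big(xy'+(x-d-1)y-y^2\big)\frac{u^2}{x^3g}\ge\gamma\int\frac{u^2}{x^2Q}.$$
By Cauchy–Schwarz, $E=-\int u'h=\int uh'\le\sqrt{DE/\gamma}$, so $D\ge\gamma E$. Therefore
$$\langle\varphi,B\varphi\rangle_\pi=\frac{qE}d\le\frac q{1+\gamma}\|\varphi\|_\pi^2,$$
and the bound on $\mu_2$ follows by density.

If $y$ has a simple pole at $x_0$, the computation remains valid when $u(x_0)=0$, since then $yu^2\to0$ at $x_0$. This is one more continuous linear condition on $\varphi$, so the min-max principle gives the bound on $\mu_3$. ∎

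We look for test functions of the form $y=z+\alpha\rho$, where $z$ and $\alpha$ are rational functions and $0<\alpha<1$. Put $\beta=1-\alpha$ and $\kappa=\gamma-(x\alpha)'$. By the equation for $\rho$, the left side of (2.3) equals
$$\alpha\beta\rho^2-(\kappa+2\alpha+2\alpha z)\rho+\big[xz'+z(x-d-1-z)\big].\tag{2.4}$$
Write
$$z=\beta(x-q)-\kappa-2+\nu,\qquad\Delta:=\beta xz'-\nu z-\frac{(\kappa+2\alpha)^2}{4\alpha}.\tag{2.5}$$
The minimum of (2.4) over all real values of $\rho$ is $\Delta/\beta$. So (2.3) holds wherever $\Delta\ge0$, and this condition no longer involves $Q$. It remains to choose $\gamma$, $\alpha$ and $\nu$.

#### 2.2.1 General bounds and the degrees $d\le28$

Take $\alpha=1/3$ and $\nu=2/3$. Then
$$\Delta=\tfrac23\big(\tfrac23q+\gamma+1\big)-\tfrac34\big(\gamma+\tfrac13\big)^2,$$
which vanishes for $\gamma=(1+4\sqrt{3d+1})/9$. This proves the first bound in (1.3).

That bound is below $\sqrt q$ if $9\sqrt{d-1}-4\sqrt{3d+1}<10$. The left side increases with $d$ and is less than $9.89$ at $d=28$. Hence $\mu_2<\sqrt q$ for $d\le28$.

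Next take $\alpha=1/3$ and
$$\gamma=\sqrt q-\tfrac13,\qquad x_0=q+\tfrac32\kappa,\qquad\nu=\tfrac23\Big(2-\frac x{x-x_0}\Big).$$
The terms depending on $x$ cancel again, and $\Delta=\frac43(\frac23q+\sqrt q)-\frac34q>0$. Thus $\mu_3\le q/(\sqrt q+\frac23)<\sqrt q$.

#### 2.2.2 The degrees $29$ and $30$

All decimals in the equalities below are exact. For $x\ge20$ put $t=40/x-1\in(-1,1]$, and take
$$\alpha=\frac{17-9t}{50}=0.52-\frac{7.2}x,\qquad\nu=\frac{R_d(t)}{17-9t},$$
so that $\kappa=\gamma-0.52$. The remaining choices, and the resulting values of $z(20)$, are as follows.

| $d$ | $\gamma$ | $R_d(t)$ | $z(20)$ |
|---|---|---|---|
| $29$ | $4.3$ | $8-1.5t+2.7t^2$ | $-11.35$ |
| $30$ | $4.3852$ | $7.74-2.08t+2.84t^2+0.4t^3$ | $-12.3127$ |

In both cases $(1+\gamma)^2>q$, so it suffices to verify (2.3).

*The range $x\ge20$.* Using $x\frac{d}{dx}=-(1+t)\frac d{dt}$ in (2.5), we find $(1+t)(17-9t)^2\Delta=P_d(t)$, where
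$$P_{29}=10.8426+25.2456t+155.0826t^2-22.392t^3-75.2004t^4-51.9048t^5,$$
$$\begin{aligned}P_{30}={}&1.79327-7.428992t-2.659062t^2+61.132848t^3\\&+79.050528t^4-105.11112t^5-19.928t^6-0.16t^7 .\end{aligned}$$

On $[0,1]$, the quadratic term of $P_{29}$ outweighs its three negative terms. On $[-1,0]$ we have $P_{29}\ge10+26t+79t^2>0$.

On $[0,1]$ we have
$$P_{30}\ge1.79-7.43t-2.66t^2+t^3(61+79t-126t^2).$$
The bracket is concave, so it is at least $49$ on $[0,\frac34]$ and at least $14$ on $[\frac34,1]$. The two resulting cubics exceed $0.5$ on these intervals. Their minima are at $t\approx0.244$ and $t=\frac34$.

For $t=-s$ with $s\in[0,1]$, we use $79s^4-61.2s^3\ge-11.9s^2$ to get
$$P_{30}\ge1.79+s\,(7.42-14.6s+85s^4).$$
The bracket is clearly positive for $s\le\frac12$. For $s\ge\frac12$ it is positive because $85s^4\ge10.6s$.

*The range $x<20$.* Extend $y$ continuously by $\alpha=0.16$ and $z=z(20)-0.86v$, where $v=20-x$. The square bracket in (2.4) equals
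$$1.8775-0.432v+0.1204v^2\ge1.48\qquad(d=29),$$
$$1.03711871-0.265144v+0.1204v^2\ge0.89\qquad(d=30).$$
The coefficient $\kappa+2\alpha+2\alpha z=\gamma+0.16+0.32z$ is at most $0.83$ for $d=29$ and at most $0.61$ for $d=30$. Since $\rho\ge0$, the expression (2.4) is at least
$$0.1344\rho^2-0.83\rho+1.48,\qquad\text{respectively}\qquad0.1344\rho^2-0.61\rho+0.89 .$$
Both quadratics have negative discriminant. Hence $\mu_2<\sqrt q$ for $d=29$ and $d=30$.

#### 2.2.3 The degrees $d\ge31$

Here we use powers as test functions, as in [HM], and include the calculation for completeness. The Rayleigh quotient of $x^k-\mathbb EX_1^k$ gives
$$\frac q{\mu_2}\le1+\frac{k^2}{(2k+1)(1-a_k)},\qquad a_k:=\frac{(\mathbb EZ^k)^2}{\mathbb EZ^{2k}}=\frac{\Gamma(d+1+k)^2}{\Gamma(d+1)\Gamma(d+1+2k)}.$$
We need the right side to be less than $\sqrt q$. For $k=6$ and $d=31,32,33$ it is less than $5.4762$, $5.548$ and $5.62$ respectively, which suffices.

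For $d\ge34$ take $k=\sqrt q+\frac12$, so that $d+1+k=k^2+\frac94$. The bound $(\ln\Gamma)''(x)\ge1/x$ and Jensen's inequality give $-\ln a_k\ge s:=k^2/(k^2+\frac94)$. Since $s\le1$ and $(1-e^{-s})^{-1}\le\frac1s+\frac12+\frac s{12}$, we get
$$\frac{k^2}{1-a_k}\le\frac{19}{12}k^2+\frac94 .$$
This is less than $(2k+1)(\sqrt q-1)=2q-2$ when $20q-76\sqrt q>223$, which holds for $q\ge33$. The proof of Theorem 1.4 is complete. ∎

### 2.3 Bounded vectors

#### 2.3.1 Approximation by a coloured configuration model

We use two standard facts about a coloured configuration model with $K$ fixed and all $p_c\ge p$.

* **Exploration.** When a ball of fixed radius is exposed pair by pair, each new partner is uniform in its class up to an error $O(1/n)$. The ball is a ball of the $d$-regular tree with probability $1-O(1/n)$.
* **Concentration.** The average over all vertices of a bounded function of the coloured ball changes by $O(1/n)$ when two pairs are switched. By Azuma's inequality it is w.o.p. within any fixed $\varepsilon$ of its mean (see [W99, Theorem 2.19]).

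In particular, the empirical eigenvalue distribution tends to $\sigma_{\rm KM}$ w.o.p.

Colour each half-edge of the clock model by the interval $I_c\in\mathcal I_m$ that contains its label. Let $\Gamma_n^m$ be the coloured configuration model with these classes, and let $A_m$ be its adjacency matrix. Note that $p_c\to d\,\pi(I_c)>0$ w.o.p.

**Lemma 2.10** (Discretization). *There are $\varepsilon_m\to0$ and couplings under which, w.o.p., $G_n$ and $\Gamma^m_n$ differ in at most $\varepsilon_mn$ edges.*

*Proof.* It suffices to compare $\Gamma_n$ with $\Gamma_n^m$. Condition on the number of Poisson points of every vertex in every bounded interval of $\mathcal I_m$. This determines the classes $\Omega_c$.

Call a half-edge *single* if its interval is bounded and contains no other Poisson point of the same vertex, kept or not. Let $S_c\subseteq\Omega_c$ be the set of single half-edges of colour $c$. Their labels are uniform on $I_c$, independently of each other and of all other labels. So the laws of both pairings are invariant under $\prod_c\mathrm{Sym}(S_c)$.

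In each model the pairs inside the sets $S_c$ therefore form, given their numbers, independent uniform partial matchings. We can thus couple the models so that, for every $c$, one of the two partial matchings contains the other.

A half-edge of $S_c$ that is not paired inside $S_c$ is paired into $\Omega_c\setminus S_c$, with at most two exceptions for each $c$. Hence the two multigraphs share at least $dn/2-Y-|\mathcal I_m|$ edges, where $Y$ is the number of half-edges that are not single. Finally, $Y$ is a sum of $n$ bounded i.i.d. variables whose mean tends to $0$ as $m\to\infty$. ∎

#### 2.3.2 Proofs of Propositions 2.5 and 2.6

*Proof of Proposition 2.5.* By polynomial approximation it is enough to treat $F=\Theta_k$. Take $m$ with $\varphi\in\mathcal S_m$. Let $\Pi_m$ be the orthogonal projection of $L^2(\pi)$ onto $\mathcal S_m$, and put $B_m=\Pi_mB\Pi_m$.

The empirical distribution of the colours at a vertex converges w.o.p. to the one given by (1.2). By exploration, $\Gamma^m_n$ has the following local limit. The root sees the colours of $X_1,\dots,X_d$. A vertex entered through an edge of colour $c$ sees, on its other edges, the colours of $X_2,\dots,X_d$ conditioned on $X_1\in I_c$, independently of the past.

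The colours along a path thus form a stationary Markov chain with transition operator $B_m/q$. Given these colours, the values of $\hat\varphi$ at the two ends are independent. Each has mean $(1+B_m)\varphi$, evaluated at the adjacent edge of the path. There are $dq^{k-1}$ paths of length $k\ge1$ from the root, so concentration gives, w.o.p.,
$$\langle\hat\varphi,\Theta_k(A_m)\hat\varphi\rangle\to\begin{cases}d\langle\varphi,(1+B_m)\varphi\rangle_\pi,&k=0,\\ d\langle\varphi,(1+B_m)^2B_m^{k-1}\varphi\rangle_\pi,&k\ge1.\end{cases}$$

By Lemma 2.10, replacing $A_m$ with $A$ changes the left side by at most $C\varepsilon_m$, where $C$ depends only on $d$, $k$ and $\|\varphi\|_\infty$. As $m\to\infty$ we have $B_m\to B$ strongly, so by Claim 2.4 the right side tends to $\int\Theta_k\,dm_\varphi$. The trace statement transfers from $A_m$ to $A$ in the same way. ∎

*Proof of Proposition 2.6.* Choose $m$ with $2b^2\varepsilon_m\le\varepsilon/2$. W.o.p. we have $\pi(I_c)\le p_c\le2d\,\pi(I_c)$ for all $c$. The upper bound and Cauchy–Schwarz give $\|\hat\varphi\|^2\le2d^2\|\varphi\|_\pi^2$ on $\mathcal S_m$, which proves the first assertion. The lower bound gives
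$$\sum_cp_c\bar f_c^{\,2}=\sum_c\frac{\langle f,\hat{\mathbf 1}_{I_c}\rangle^2}{p_c}\le\sum_c\frac{\langle f,\hat{\mathbf 1}_{I_c}\rangle^2}{\pi(I_c)}=[f]_m^2 .$$
Now apply Lemma 2.8 to $f/b$ with error $\varepsilon/(2b^2)$, and use $|\langle f,(A-A_m)f\rangle|\le2b^2\varepsilon_m$. ∎

#### 2.3.3 The entropy bound

We now prove Lemma 2.8. A first moment argument bounds the mutual information along edges by a relative entropy. A suitable Gaussian field attains this bound to leading order. We shift the field by a small multiple of $f$ and compare the second-order terms.

We write $\mathbf I$ for mutual information, $\mathbf D$ for relative entropy and $\mathcal N_k$ for the standard Gaussian law on $\mathbb R^k$. Fix $\theta$ with $|\theta|<1/\sqrt q$, and put $i_\theta=-\frac12\ln(1-\theta^2)$.

**Claim 2.11** (Shifting a Gaussian pair). *Let $(\xi,\xi')$ be jointly Gaussian with standard marginals and correlation $\theta$. There is an absolute constant $C$ with the following property. For each $t\in(0,1]$ there is a partition $\mathcal Q$ of $\mathbb R$ into finitely many intervals such that*
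$$\mathbf I\big(\mathcal Q(\xi+tF);\,\mathcal Q(\xi'+tF')\big)\ge i_\theta+t^2\,\frac{\theta\operatorname{Cov}(F,F')-\theta^2\operatorname{Var}F}{1-\theta^2}-Ct^4$$
*for every exchangeable pair $(F,F')\in[-1,1]^2$ that is independent of $(\xi,\xi')$. Here $\mathcal Q(y)$ is the interval containing $y$.*

*Proof.* First omit $\mathcal Q$. We may then centre $F$ and $F'$, after which $|F|\le2$. Put $Y=\xi+tF$ and $Y'=\xi'+tF'$. We have
$$\mathbf I(Y;Y')=\mathbf D\big((Y,Y')\,\|\,\mathcal N_2\big)-2\,\mathbf D(Y\,\|\,\mathcal N_1).$$
The first term is at least the expectation at $(Y,Y')$ of the log-density of $(\xi,\xi')$ with respect to $\mathcal N_2$. This expectation is
$$i_\theta+\mathbb E\,\frac{2\theta YY'-\theta^2(Y^2+Y'^2)}{2(1-\theta^2)},$$
which equals the first two terms of the claimed bound. Next, $\mathbf D(Y\|\mathcal N_1)$ is at most the $\chi^2$-divergence $\mathbb Ee^{t^2F\tilde F}-1$, where $\tilde F$ is an independent copy of $F$. This is $O(t^4)$ because $\mathbb EF=0$.

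Along the dyadic partitions of growing intervals, the discretized mutual information increases to $\mathbf I(Y;Y')$. Both it and the lower bound are continuous in the law of $(F,F')$. So the sets of laws on which it exceeds the lower bound minus $t^4$ form an increasing open cover of a compact space. One partition therefore serves all laws, at the cost of a further $t^4$. ∎

*Proof of Lemma 2.8.* Fix a small $t$ and the corresponding $\mathcal Q$. Below, $C$ depends only on $d$ and $\theta$.

*Step 1: first moment.* Let $e_c=\lfloor|\Omega_c|/2\rfloor$. For $y\in\mathbb R^n$, let $\omega_c^y$ be the law of $(\mathcal Q(y_u),\mathcal Q(y_v))$ for a uniform oriented edge $uv$ of colour $c$. Put $J(y)=\sum_ce_c\,\mathbf I(\omega^y_c)$.

Fix $y$ and the leftover half-edges, and list the edges of colour $c$ in random order with random orientations. This gives a uniform arrangement of a fixed multiset of $2e_c$ intervals. Let $\omega$ be a possible value of $\omega^y_c$, with marginal $\omega_1$. There are at least $n^{-O(1)}e^{2e_cH(\omega_1)}$ arrangements, where $H$ is Shannon entropy. At most $n^{O(1)}e^{e_cH(\omega)}$ of them give $\omega$, since symmetrizing a pair distribution does not decrease its entropy. Hence
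$$\mathbb P(\omega_c^y=\omega)\le n^{O(1)}e^{-e_c\mathbf I(\omega)}.$$
There are $n^{O(1)}$ possible values and the colours are independent, so $\mathbb Ee^{J(y)}\le n^{O(1)}$.

By Markov's inequality, w.o.p. $\int e^J\,d\mathcal N_n\le e^{t^4n}$. For a graph with this property, the Gibbs variational inequality gives
$$\mathbb E\,J(Y)\le\mathbf D(Y\,\|\,\mathcal N_n)+t^4n\quad\text{for every random vector }Y.\tag{2.6}$$
Here the graph is fixed, and the law of $Y$ may depend on it.

*Step 2: the Gaussian field.* The function
$$w(\lambda)=\frac{1-\theta^2}{1-\theta\lambda+q\theta^2}$$
is positive and continuous on $[-2\sqrt q,2\sqrt q]$. On the tree, $\theta^{\operatorname{dist}(o,\cdot)}$ is square summable, and $1+q\theta^2-\theta A_{\rm tree}$ maps it to $(1-\theta^2)\mathbf 1_o$. Hence
$$\int w\,d\sigma_{\rm KM}=1,\qquad\int\lambda w\,d\sigma_{\rm KM}=d\theta .$$
It follows that the $\theta$-derivative of $\int\ln(1-\theta\lambda+q\theta^2)\,d\sigma_{\rm KM}$ is $(d-2)\theta/(1-\theta^2)$. Therefore $\int\ln w\,d\sigma_{\rm KM}=-d\,i_\theta$.

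Choose a polynomial $P$, positive on $[-d,d]$, with $P^2$ uniformly close to $w$ on $[-2\sqrt q,2\sqrt q]$. The required accuracy depends only on $d,\theta,t$ and $\mathcal Q$. For $f\in[-1,1]^n$ let
$$Y=P(A')\zeta+tf,\qquad\zeta\sim\mathcal N_n .$$
By convergence to $\sigma_{\rm KM}$, w.o.p. we have for all $f$
$$\frac1n\mathbf D(Y\|\mathcal N_n)=\frac1{2n}\operatorname{tr}\big(P^2-1-\ln P^2\big)(A')+\frac{t^2}2\|f\|^2\le\frac d2\,i_\theta+\frac{t^2}2\|f\|^2+t^4.\tag{2.7}$$

*Step 3: comparison.* Let $(F_c,F_c')$ be the values of $f$ at the ends of a uniform oriented edge of colour $c$.

W.o.p. all but an arbitrarily small fixed fraction of the edges have a regular tree neighbourhood of radius $\deg P+1$. On each such edge, the covariance matrix of $P(A')\zeta$ is close to that of $(\xi,\xi')$. So the mean of $\omega_c^Y$ is close in total variation to the law of $(\mathcal Q(\xi+tF_c),\mathcal Q(\xi'+tF'_c))$. Since $Y$ has finite range of dependence, each entry of $\omega^Y_c$ has variance $O(1/n)$. Both statements are uniform in $f$.

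Mutual information is uniformly continuous on the laws on $\mathcal Q^2$. If $P$ is accurate enough, Claim 2.11 therefore gives
$$\frac1n\mathbb E\,J(Y)\ge\frac d2\,i_\theta+t^2\sum_c\frac{e_c}n\cdot\frac{\theta\operatorname{Cov}(F_c,F_c')-\theta^2\operatorname{Var}F_c}{1-\theta^2}-Ct^4.\tag{2.8}$$
We also have
$$\sum_c\frac{2e_c}n\operatorname{Var}F_c\le d\|f\|^2,\qquad\sum_c\frac{2e_c}n\operatorname{Cov}(F_c,F'_c)=\langle f,A'f\rangle-\sum_cp_c\bar f_c^{\,2}+O(1/n).$$
Insert (2.7) and (2.8) into (2.6). The terms $\frac d2i_\theta$ cancel, and we are left with
$$\theta\Big(\langle f,A'f\rangle-\sum_cp_c\bar f_c^{\,2}\Big)\le(1+q\theta^2)\|f\|^2+Ct^2 .$$
Take $\theta$ close to $\pm1/\sqrt q$, and then take $t$ small. ∎

### 2.4 Delocalization of outlying eigenvectors

It remains to prove Proposition 2.7. Here even a few edges matter, so we work with the $d$-process itself.

**Lemma 2.12** (Small sets are sparse). *For every $\delta\in(0,1)$ there is $\eta>0$ such that whp every $S\subseteq[n]$ with $|S|\le\eta n$ spans at most $(1+\delta)|S|$ edges of $G_n$.*

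We first derive Proposition 2.7 from this lemma.

*Proof of Proposition 2.7.* Choose $\delta$ with $\delta\sqrt q\le\tau/2$, and assume the conclusion of Lemma 2.12. Let $h\in\mathbb R^n$ be supported on at most $\eta n$ vertices. Applying the lemma to the level sets of $h^2$ gives
$$\sum_{uv\in G_n}\min(h_u^2,h_v^2)\le(1+\delta)\sum_vh_v^2 .$$
By the AM–GM inequality,
$$2|h_uh_v|\le\frac{h_u^2+h_v^2}{\sqrt q}+\Big(\sqrt q-\frac1{\sqrt q}\Big)\min(h_u^2,h_v^2).$$
Summing over the edges yields
$$|\langle h,Ah\rangle|\le(2\sqrt q+\tau/2)\|h\|^2.\tag{2.9}$$

Now let $Af=\lambda f$ with $\|f\|=1$ and $|\lambda|\ge2\sqrt q+\tau$. The set $S=\{v:|f_v|>b\}$ has at most $n/b^2$ elements. For an integer $\ell$ put $\chi_v=(1-\operatorname{dist}(v,S)/\ell)_+$. If $b^2\ge(d+1)^\ell/\eta$, then (2.9) applies to $h=\chi f$. Moreover,
$$\big|\lambda\|h\|^2-\langle h,Ah\rangle\big|=\frac1n\Big|\sum_{uv\in G_n}(\chi_u-\chi_v)^2f_uf_v\Big|\le\frac d{2\ell^2}.$$
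Hence $\|f\mathbf 1_S\|^2\le\|h\|^2\le d/(\tau\ell^2)$. Choose $\ell$ so that this is at most $\varepsilon^2$, and then choose $b$. ∎

#### 2.4.1 The last edges

Let $V_r$ be the number of vertices of degree at most $d-2$ at deficit $r$, with $V_r=0$ if this deficit is never reached. We use two published results.

* The process whp *completes*, that is, $G_n$ has $N$ edges [RW92].
* If $T$ is the first step at which the minimum degree is at least $d-1$, then $(d-1)(dn-2T)/\ln n$ converges in law to a mean one exponential variable [H24, Theorem 1].

By the second result, whp $V_{r_0}=0$, where $r_0:=\lceil\sqrt{\ln n}\,\rceil$.

**Claim 2.13** (The last edges almost form a matching). *For every $\varepsilon>0$ there is $L$ such that whp $V_r\le\varepsilon r$ for all $r_0\le r\le N/L$.*

*Proof.* Let $L$ be a large integer. Condition on the graph at deficit $Lr$ and start the clock model from it. Let $U(x)$ and $V(x)$ count the vertices with at least one, respectively at least two, kept points after time $x$. Both are sums of independent indicators.

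By (1.1), $\mathbb EU(x)\ge2Lre^{-x}/d$. So the solution $x_*$ of $\mathbb EU(x_*)=4r$ satisfies $x_*\ge\ln(L/(2d))$. For $k\le d$ we have $Q_{k-1}(x)\le(d/x)Q_k(x)$. Hence $\mathbb EV(x_*)\le4dr/x_*\le\varepsilon r/2$ if $L$ is large.

By Chernoff's bound, $U(x_*)>3r$ and $V(x_*)\le\varepsilon r$ except with probability $2e^{-cr}$, where $c=c(\varepsilon)>0$. On this event deficit $r$ is reached after time $x_*$, so $V_r\le V(x_*)$. Lemma 2.2 now gives $\mathbb P(V_r>\varepsilon r)\le2L^{d^2}e^{-cr}$ in the $d$-process. Sum over $r\ge r_0$. ∎

#### 2.4.2 Switching and the proof of Lemma 2.12

The edge added at deficit $r$ is said to have *rank* $r$. For $R\in\{N,N/2,N/4,\dots\}$, the *block* $R$ consists of the edges with rank in $(R/2,R]$. Let $\mathcal D$ record the degree of every vertex in every block.

**Claim 2.14** (Switching). *There is $C=C(d)$ with the following property. Let $H$ be a graph on $[n]$, let $uv\notin H$, and let $R\ge C(e(H)+1)$. Let $\mathcal F$ be the event that the process completes, that $H\subseteq G_n$, and that $\mathcal D$ and the ranks of the edges of $H$ satisfy some given condition. Then*
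$$\mathbb P(\mathcal F,\ uv\text{ lies in block }R)\le\frac CR\,\mathbb P(\mathcal F).$$

*Proof.* Take a trajectory in the event on the left. Block $R$ contains at least $R/4$ edges $u'v'\notin H$ whose ends are at distance at least $2$ from $\{u,v\}$ in $G_n$. Pick one, and replace $uv$ by $uv'$ and $u'v'$ by $u'v$, keeping the ranks. The result is a trajectory in $\mathcal F$. Each trajectory arises in at most $d^2$ ways, since $v'$ is a neighbour of $u$ in it and $u'$ is a neighbour of $v$.

The probability of a complete trajectory is $\prod_{r=1}^N1/\mathcal A_r$, where $\mathcal A_r$ is the number of available pairs at deficit $r$. By (1.1) and $\mathcal A_r\ge1$, we have $\mathcal A_r\ge r^2/d^4$.

At any time the two graphs differ in at most four pairs. Their degrees differ only at $v$ and $v'$, and only during block $R$. So the switching changes $\mathcal A_r$ by $O(r)$ inside the block and by at most $4$ outside it. The two probabilities therefore differ by a factor of at most
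$$\exp\Big(O\Big(\sum_{r\ge1}r^{-2}+\sum_{R/2<r\le R}r^{-1}\Big)\Big)=O(1).$$
The claim follows by double counting. ∎

*Proof of Lemma 2.12.* Let $M=M(d,\delta)$ be a large integer. Take $L$ from Claim 2.13 for $\varepsilon=\delta/(2dM)$, and put $\eta=1/(LM)$. We may assume that the process completes, that $V_{r_0}=0$, and that the conclusion of Claim 2.13 holds.

If the lemma fails, some connected set $S$ of size $s\le\eta n$ spans more than $(1+\delta)s$ edges. Put $r_s=\max(Ms,r_0)$, and call an edge *late* if its rank is at most $r_s$. At most $V_{r_s}\le\varepsilon Ms$ vertices lie on two or more late edges. So the late edges inside $S$ form a matching once at most $\delta s/2$ of them are deleted.

Extend this matching to a spanning tree $T$ of $G_n[S]$. More than $1+\delta s/2$ edges of $G_n[S]$ are neither late nor in $T$. Choose $k:=\lfloor\delta s/2\rfloor+2$ of them, and let $R$ be the smallest of their blocks. Then $R>r_s$, and some vertex of $T$ lies on an edge of block $R$. The latter is a condition on $\mathcal D$.

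We bound the expected number of such configurations. Fix $R$, a tree $T$ on $s$ vertices of $[n]$, and $k$ further pairs of its vertices. Apply Claim 2.14 once for each pair, which is allowed if $M$ is large, and sum over the blocks $R,2R,4R,\dots$ of that pair. The probability of the configuration is then at most
$$(2C/R)^k\;\mathbb P\big(T\subseteq G_n\text{ and }T\text{ meets an edge of block }R\big).$$
Each vertex of $G_n$ lies in at most $(ed)^s$ subtrees with $s$ vertices. So the last probability sums over $T$ to at most $2R(ed)^s$. The pairs can be chosen in at most $(es^2/(2k))^k\le(es/\delta)^k$ ways.

Put $C'=2eC/\delta$. Since $k\ge2$, the sum over the blocks $R>r_s$ is geometric, and the expected number of configurations of size $s$ is at most
$$4C's\,(ed)^s\Big(\frac{C's}{r_s}\Big)^{k-1}.$$
We have $r_s\ge Ms$ and $k-1\ge\delta s/2$, so for large $M$ this is at most $4C's2^{-s}$. For fixed $s$ it tends to $0$, because $r_s\ge r_0\to\infty$. By dominated convergence the sum over $s$ tends to $0$. ∎

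This proves Lemma 2.12 and hence Proposition 2.7, which completes the proofs of Theorems 1.3 and 1.5.

## References

[A86] N. Alon, Eigenvalues and expanders, *Combinatorica* 6 (1986).

[Au] T. Austin, Annealed almost periodic entropy, preprint (2025).

[B20] C. Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, *Ann. Sci. Éc. Norm. Supér.* 53 (2020).

[BLM] C. Bordenave, M. Lelarge, L. Massoulié, Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs, *Ann. Probab.* 46 (2018).

[BS] Á. Backhausz, B. Szegedy, On the almost eigenvectors of random regular graphs, *Ann. Probab.* 47 (2019).

[CGTV] C.-F. Chen, J. Garza-Vargas, J. Tropp, R. van Handel, A new approach to strong convergence, arXiv:2405.16026.

[DRBM] Strong convergence of the degree regular block model by the polynomial method, arXiv:2612.17118.

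[F08] J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, *Mem. Amer. Math. Soc.* 195 (2008).

[GMMS] S. Ganguly, T. McKenzie, S. Mohanty, N. Srivastava, Many nodal domains in random regular graphs, arXiv:2109.11532.

[H06] T. Hayes, A simple condition implying rapid mixing of single-site dynamics on spin systems, *FOCS* (2006).

[H24] J. Hofstad, Behaviour of the minimum degree throughout the $d$-process, *Combin. Probab. Comput.* 33 (2024); arXiv:2308.16111.

[HM] V. Harangi, K. Márton, An excess of cycles in the random $d$-process, arXiv:2612.10804.

[MSW] M. Molloy, E. Surya, L. Warnke, The degree-restricted random process is far from uniform, arXiv:2211.00835.

[RS] B. Ráth, M. Szőke, Critical time of the almost 2-regular random degree constrained process, arXiv:2601.10249.

[RSW] B. Ráth, M. Szőke, L. Warnke, Local limit of the random degree constrained process, arXiv:2409.11747.

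[RW92] A. Ruciński, N. Wormald, Random graph processes with degree restrictions, *Combin. Probab. Comput.* 1 (1992).

[RW02] A. Ruciński, N. Wormald, Connectedness of graphs generated by a random $d$-process, *J. Aust. Math. Soc.* 72 (2002).

[RW23] A. Ruciński, N. Wormald, Sharper analysis of the random graph $d$-process via a balls-in-bins model, arXiv:2311.04743.

[SKZ] A. Saade, F. Krzakala, L. Zdeborová, Spectral clustering of graphs with the Bethe Hessian, *NIPS* (2014).

[W99] N. Wormald, Models of random regular graphs, in *Surveys in Combinatorics, 1999*, Cambridge University Press.
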